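\documentclass[a4paper,12pt]{amsart}
\usepackage{fullpage,amssymb}
\usepackage[utf8]{inputenc}
\usepackage[colorlinks]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{remark}[theo]{Remark}
\newtheorem{example}[theo]{Example}

\newcommand{\Ql}{\overline{\mathbf Q}_{\ell}}
\newcommand{\Aa}{\mathbf A}
\newcommand{\Pp}{\mathbf P}
\newcommand{\Gm}{\mathbf G_m}
\newcommand{\rmH}{\mathrm H}
\newcommand{\RG}{\mathrm R\Gamma}
\newcommand{\mcL}{\mathcal L}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Der}{D_c^b}
\DeclareMathOperator{\dual}{D}
\DeclareMathOperator{\rhom}{\mathcal{H}om}
\DeclareMathOperator{\ft}{FT}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\swan}{swan}
\let\SS=\relax
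\DeclareMathOperator{\SS}{SS}

\begin{document}

\title{Sharp constants in quantitative sheaf theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the constants in Sawin's estimates for the complexity of $\ell$-adic complexes under the six operations grow polynomially with the dimension, in every characteristic. The known bounds were factorial. The best constant for the tensor product on $\Pp^n$ is $8n^2+O(n)$, and the best constants for duality and for the Fourier transform on $\Aa^n$ are exactly $2n+1$. We also prove a B\'ezout inequality, with constant~$1$, for arbitrary constructible complexes on projective space.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

When an exponential sum is estimated by the trace formula and the Riemann Hypothesis over finite fields, the implied constant is a sum of Betti numbers. Sawin's quantitative sheaf theory, written up with Forey, Fres\'an and Kowalski~\cite{SFFK}, controls such sums uniformly in the characteristic. It attaches a \emph{complexity} $c(A)$ to each $\ell$-adic complex $A$ on a quasi-projective variety. Its main theorem~\cite[Th.\,1.1 and 6.8]{SFFK} bounds the growth of the complexity under the six operations, up to constants that depend on the dimension of the ambient projective space.

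All these constants come from one estimate for complexes on $\Pp^n$, whose effective form~\cite[Th.\,8.1]{SFFK} is
\[
\sum_i\dim\rmH^i(\Pp^n,A\otimes B)\leq \frac{2^{16}}{3^4}e^{4/13}\,13^n(n+2)!\;c(A)c(B).
\]
A factorial constant outweighs any saving $q^{-\eps n}$ when the finite field is fixed and the dimension grows. Whether it can be avoided is left open in~\cite[Rem.\,8.2]{SFFK}, where it is mentioned that exponential growth can be reached in characteristic zero. We know of no later improvement. In this paper, we determine the best constant asymptotically.

We first recall the definitions. Let $k$ be an algebraically closed field in which the prime $\ell$ is invertible. For $A$ in $\Der(\Pp^n)$ and a subvariety $Z$, let $b(Z,A)$ be the total dimension of $\rmH^*(Z,A|_Z)$. Let $\emptyset=L_{-1}\subset L_0\subset\dots\subset L_n=\Pp^n$ be a generic flag of linear subspaces, with cells $C_r=L_r-L_{r-1}$. We set
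\[
c(A)=\max_{0\leq r\leq n}b(L_r,A),\qquad\qquad \|A\|=\sum_{r=0}^n b(C_r,A).
\]
The first number is the complexity of~\cite{SFFK}. The second will be called the \emph{norm} of $A$; it satisfies $c(A)\leq\|A\|\leq(2n+1)c(A)$. Throughout, we write
\[
\kappa_n=2(2n+1)^2.
\]

\begin{theo}\label{th-main}
All objects $A$ and $B$ of $\Der(\Pp^n)$ satisfy $\|A\otimes B\|\leq 2\|A\|\,\|B\|$, and hence
\[
b(\Pp^n,A\otimes B)\leq c(A\otimes B)\leq\kappa_n\,c(A)c(B).
\]
For each $n\geq3$, there exist $A$ and $B$ with $c(A)=c(B)=1$ and
\[
b(\Pp^n,A\otimes B)=2\|A\|\,\|B\|=8(n-2)^2.
\]
In particular, the best constant in \cite[Th.\,5.1 and Cor.\,5.3]{SFFK} is $8n^2+O(n)$.
\end{theo}

For an immersion $u\colon X\to\Pp^n$, one sets $c_u(A)=c(u_!A)$ and $c(u)=c_u(\Ql)$. Let $v\colon Y\to\Pp^m$ be another immersion. The complexity $c(f)$ of a morphism $f\colon X\to Y$ is the largest sum of compactly supported Betti numbers of the intersection of its graph with a product of two independent generic linear subspaces. The main theorem of~\cite{SFFK} now takes the following form, where $\dual$ is Verdier duality and $A\otimes_!B=\dual(\dual A\otimes\dual B)$.

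\begin{theo}\label{th-six}
For $A$ and $B$ in $\Der(X)$ and $N$ in $\Der(Y)$, we have
\begin{align}
c_u(A\otimes B)&\leq\kappa_n\,c_u(A)c_u(B),\label{e-tens}\\
c_u(\dual A)&\leq\kappa_n\,c(u)c_u(A),\label{e-dual}\\
c_u(\rhom(A,B)),\ c_u(A\otimes_!B)&\leq\kappa_n^2\,c(u)c_u(A)c_u(B),\label{e-hom}\\
c_v(f_!A)&\leq\kappa_n\,c(f)c_u(A),\label{e-push}\\
c_v(f_*A)&\leq\kappa_n^2\kappa_m\,c(u)c(v)c(f)c_u(A),\label{e-push2}\\
c_u(f^*N)&\leq\kappa_m\,c(f)c_v(N),\label{e-pull}\\
c_u(f^!N)&\leq\kappa_n\kappa_m^2\,c(u)c(v)c(f)c_v(N).\label{e-pull2}
\end{align}
\end{theo}

The embedding dimensions disappear altogether if the complexity is replaced by an equivalent invariant. We define the \emph{degree} $\delta(A)$ of an object of $\Der(\Pp^n)$ as the norm of the extension by zero of $A|_U$, where $U$ is the complement of a generic hyperplane. It satisfies $c(A)/(n+1)\leq\delta(A)\leq(4n+2)c(A)$, and it is the number of points when $A$ is the constant sheaf on a finite set. We define $\delta_u(A)$ and $\delta(u)$ as before, and $\delta(f)$ in Definition~\ref{def-f}.

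\begin{theo}[B\'ezout inequality]\label{th-bezout}
All objects $A$ and $B$ of $\Der(\Pp^n)$ satisfy
\[
\delta(A\otimes B)\leq\delta(A)\delta(B).
\]
The estimates of Theorem~\ref{th-six} hold with $\delta$ in place of $c$, the numerical constants being replaced by $1$ in \eqref{e-tens}--\eqref{e-hom}, by $\dim X+1$ in \eqref{e-push} and \eqref{e-push2}, and by $\dim Y+1$ in \eqref{e-pull} and~\eqref{e-pull2}.
\end{theo}

On affine space, with its standard embedding in $\Pp^n$, some constants can be found exactly. The last estimate below answers the question raised after~\cite[Prop.\,7.18]{SFFK} about the norm of the Fourier transform.

\begin{theo}\label{th-affine}
Let $A$ be an object of $\Der(\Aa^n)$ and $L\subset\Aa^n$ any affine subspace. Then
\[
c(A|_L)\leq(2n+1)c(A),\qquad c(\dual A)\leq(2n+1)c(A),
\]
and, if $k$ has positive characteristic, $c(\ft_\psi A)\leq(2n+1)c(A)$. For every $n$, the constant $2n+1$ is best possible in each of the three estimates.
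\end{theo}

\begin{remark}
We do not determine the best constant in Theorem~\ref{th-main} for each fixed~$n$. The order of growth in \eqref{e-pull} is optimal (Example~\ref{ex-pull}), but we do not claim this for the other estimates of Theorem~\ref{th-six}, apart from~\eqref{e-tens}.
\end{remark}

The proof of Theorem~\ref{th-main} follows the pattern of the proof of B\'ezout's theorem by the ruled join~\cite[\S8.4]{Ful}: the tensor product is the restriction to a linear subspace of a complex on $\Pp^{2n+1}$. We bound the norm of this complex by a K\"unneth inequality for sheaves in general position. We then need to restrict to a very special linear subspace without any loss. This is made possible by the following extremal property of generic flags.

\begin{theo}\label{th-flag}
For every object $A$ of $\Der(\Pp^n)$ and every complete flag of linear subspaces $\emptyset=F_{-1}\subset F_0\subset\dots\subset F_n=\Pp^n$, we have
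\[
\sum_{r=0}^n b(F_r-F_{r-1},A)\leq\|A\|.
\]
\end{theo}

\subsection*{Related work}
Bounds by generic invariants are known for the stalks of a perverse sheaf, by Massey~\cite{Mas} and, in positive characteristic, Sawin~\cite{Saw}. Wan and Zhang~\cite{WZ} and Pan, Zhang and Zhang~\cite{PZZ} bound Betti numbers of arbitrary hypersurfaces of large degree by comparing them with generic ones. Hu and Teyssier~\cite{HT} bound Betti numbers in terms of rank and ramification. These works do not address the constants above.

Several of our tools have precedents. The degree of a perverse sheaf is the norm of its characteristic class used in~\cite[\S5]{SFFK}, defined there through test sheaves. Over $\mathbf C$, the Euler characteristics of generic linear sections are related to polar degrees in~\cite{ST,Alu,MRWW}. The vanishing in Lemma~\ref{lem-affine} is a case of Beilinson's basic lemma~\cite{Bei87}. The one-parameter group of Section~\ref{sec-generic} appears in~\cite[\S5]{SFFK}, where it is used to specialize to the identity; we let the parameter tend to zero instead.

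\subsection*{Outline of the paper}
Section~\ref{sec-flags} collects facts about generic flags, and Section~\ref{sec-restr} proves Theorem~\ref{th-flag}. Section~\ref{sec-generic} treats tensor products in general position; it is the only place where singular supports are needed. The estimates of Theorem~\ref{th-main} are proved in Section~\ref{sec-tensor}, and the six operations are handled in Section~\ref{sec-six}. Section~\ref{sec-ex} deals with the Fourier transform and with optimality.

\subsection*{Notation and conventions}
Coefficients are in $\Ql$, all functors are derived, and Tate twists are omitted. We write $b_c(Z,A)$ for the total dimension of $\rmH^*_c(Z,A|_Z)$ and $b(K)$ for that of the cohomology of a complex of vector spaces $K$.

A point of an irreducible variety is \emph{generic over $k$} if it is a geometric point lying above the generic point. We extend scalars to its field of definition without comment, since this does not change cohomology. Dominant morphisms preserve generic points. If $x$ is generic over $k$ and $y$ is generic over $k(x)$, then $x$ is generic over $k(y)$; we then call $x$ and $y$ \emph{independent}. The flag used to compute an invariant of $A$ is always generic over a field of definition of~$A$.

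\section{Generic flags}\label{sec-flags}

In this section, we record the elementary properties of the norm. The first lemma is standard (compare~\cite[\S3]{SFFK}).

\begin{lem}\label{lem-generic}
Let $A$ be an object of $\Der(\Pp^n)$ and $i\colon L\to\Pp^n$ the inclusion of a generic linear subspace of codimension $e$.
\begin{enumerate}
\item We have $i^!A\simeq i^*A[-2e]$. If $A$ is perverse, then so is $i^*A[-e]$.
\item The functor $i^*$ commutes with direct images by open immersions defined over $k$.
\item If $e=1$ and $j$ is the inclusion of $\Pp^n-L$, then $A\otimes j_*\Ql\simeq j_*j^*A$.
\end{enumerate}
\end{lem}

\begin{proof}
The universal linear subspace is smooth over $\Pp^n$. We apply relative purity and smooth base change to it, and pass to the geometric generic fiber over the Grassmannian. This gives (1) and (2), and shows that the natural map $i^*A\otimes i^!\Ql\to i^!A$ is an isomorphism, which is equivalent to~(3).
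\end{proof}

For $0\leq r\leq n$, we set
\[
\beta_r(A)=b(L_r,A),\quad\alpha_r(A)=b(C_r,A),\quad\alpha_r^c(A)=b_c(C_r,A),\quad\eps_r(A)=\chi_c(C_r,A).
\]
These numbers are zero by convention for other values of $r$. Lemma~\ref{lem-generic}\,(1) gives the Gysin triangle
\begin{equation}\label{e-gysin}
\RG(L_{r-1},A)[-2]\longrightarrow\RG(L_r,A)\longrightarrow\RG(C_r,A).
\end{equation}
Together with excision, it shows that $\eps_r(A)=\chi(C_r,A)$ and that
\begin{equation}\label{e-ab}
|\alpha_r(A)-\beta_r(A)|\leq\beta_{r-1}(A),\qquad|\alpha^c_r(A)-\beta_r(A)|\leq\beta_{r-1}(A).
\end{equation}
Summing over $r$, we obtain
\begin{equation}\label{e-compare}
c(A)\leq\|A\|\leq(2n+1)c(A).
\end{equation}

The complexity and the norm are subadditive in distinguished triangles. They are invariant under shifts and under direct image by a linear embedding, which merely shifts the index $r$. Restriction to a generic linear subspace $L$ does not change the four invariants above for $r\leq\dim L$. Finally, Lemma~\ref{lem-generic}\,(1) implies $c(\dual A)=c(A)$ on~$\Pp^n$.

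\section{Restriction to linear subspaces}\label{sec-restr}

The goal of this section is Theorem~\ref{th-flag}. Let $n\geq1$, let $i\colon H\to\Pp^n$ be an arbitrary hyperplane, and let $j\colon V\to\Pp^n$ be its complement. We begin with complexes of the form $j_*B$.

\begin{lem}\label{lem-boundary}
Let $B$ be an object of $\Der(V)$ and $M$ a generic hyperplane. Then
\begin{align*}
b(\Pp^n-M,j_*B)&=b(V,B)+b(V\cap M,B),\\
b(\Pp^n-M,i_*i^*j_*B)&\leq2\,b(V\cap M,B).
\end{align*}
\end{lem}

\begin{proof}
Set $B'=\dual B$ and $N=i^*j_*B'$. The dual of $i^*j_*B$ is $i^!j_!B'\simeq N[-1]$. By duality and Lemma~\ref{lem-generic}\,(1), the assertions are therefore equivalent to
\begin{align}
b_c(V-M,B')&=b_c(V,B')+b_c(V\cap M,B'),\label{e-b1}\\
b_c(H-M,N)&\leq2\,b_c(V\cap M,B').\label{e-b2}
\end{align}
Choose coordinates with $H=\{x_0=0\}$. Write $M=\{\varphi(x)=sx_0\}$, where $\varphi$ is a generic linear form in $x_1,\dots,x_n$ and $s$ is transcendental over $k(\varphi)$. View $\varphi$ as a function on $V=\Aa^n$ and set $E=\varphi_!B'$. The stalk $E_s$ is $\RG_c(V\cap M,B')$.

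The restriction map $\rmH^d_c(\Aa^1,E)\to\mathcal H^d(E)_s$ factors through $\rmH^0_c(\Aa^1,\mathcal H^d(E))$. A section with compact support vanishes on the open set where $\mathcal H^d(E)$ is lisse, and this set contains $s$. The restriction map is thus zero, and \eqref{e-b1} follows by excision.

To prove \eqref{e-b2}, consider the pencil
\[
Y=\{(x,t)\in\Pp^n\times\Aa^1\mid\varphi(x)=tx_0\}
\]
and its projection $q\colon Y\to\Pp^n$. The open set $q^{-1}(V)$ is isomorphic to $V$, and its complement is $Z\times\Aa^1$, where $Z=H\cap M$. For $K$ in $\Der(\Pp^n)$, let $\Theta(K)$ be the cone of the pullback map
\[
\RG(\Pp^n,K)\longrightarrow\RG(Y,q^*K).
\]
We evaluate $\Theta$ on the triangle $j_!B'\to j_*B'\to i_*N$.

As $\varphi$ varies over all linear forms, the varieties $Y$ form a vector bundle over $\Pp^n$. Smooth base change, followed by passage to the generic $\varphi$, shows that $q^*j_*B'$ is the direct image of $B'$ by $V\to Y$. Hence $\Theta(j_*B')=0$.

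By homotopy invariance, we have $\RG(Y,q^*i_*N)=\RG(Z,N)$, and hence $\Theta(i_*N)\simeq\RG_c(H-M,N)[1]$.

Let $\overline Y$ be the closure of $Y$ in $\Pp^n\times\Pp^1$. It is proper over $\Pp^n$ and isomorphic to it above $V$. Proper base change for $\overline Y\to\Pp^1$ identifies the map defining $\Theta(j_!B')$ with the natural map $\RG_c(\Aa^1,E)\to\RG(\Aa^1,E)$. The cone of the latter is the cohomology of the inertia group at infinity acting on the geometric generic stalk of $E$. For any $\ell$-adic representation $W$ of this group, the cohomology sits in degrees $0$ and $1$, and has dimension at most $\dim W$ in each. Therefore $b(\Theta(j_!B'))\leq2b(E_s)$.

Since $\Theta(i_*N)\simeq\Theta(j_!B')[1]$, this proves \eqref{e-b2}.
\end{proof}

\begin{prop}\label{pr-hyperplane}
Every object $A$ of $\Der(\Pp^n)$ satisfies $\|i^*A\|+b(V,A)\leq\|A\|$.
\end{prop}

\begin{proof}
Set $B=j^*A$ and fix $r$. For $K=A$ or $K=j_*B$, the excision triangle $j_!B\to K\to i_*i^*K$ has a connecting homomorphism
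\[
\partial_K\colon\rmH^*(C_r,i_*i^*K)\longrightarrow\rmH^{*+1}(C_r,j_!B),
\]
and the long exact sequence gives
\[
\alpha_r(K)-\alpha_r(i_*i^*K)=\alpha_r(j_!B)-2\rank\partial_K.
\]
The adjunction map $A\to j_*B$ induces a morphism of excision triangles which is the identity on $j_!B$. Thus $\partial_A$ factors through $\partial_{j_*B}$, and its rank is at most that of $\partial_{j_*B}$. It follows that
\[
\alpha_r(A)-\alpha_r(i_*i^*A)\geq\alpha_r(j_*B)-\alpha_r(i_*i^*j_*B).
\]

Put $m_r=b(V\cap L_r,B)$, so that $m_{-1}=0$. By Lemma~\ref{lem-generic}\,(2), the formation of $j_*B$ commutes with restriction to $L_r$. For $r\geq1$, Lemma~\ref{lem-boundary} applied on $L_r$, with $M=L_{r-1}$, shows that the right-hand side is at least
\[
(m_r+m_{r-1})-2m_{r-1}=m_r-m_{r-1}.
\]
This also holds for $r=0$, since the point $L_0$ lies in $V$. The sum over $r$ telescopes to $m_n=b(V,A)$.
\end{proof}

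\begin{proof}[Proof of Theorem~\ref{th-flag}]
The case $n=0$ is clear. In general, apply the proposition with $H=F_{n-1}$ and argue by induction.
\end{proof}

Iterating the proposition also gives:

\begin{cor}\label{cor-restr}
For every linear subspace $L\subset\Pp^n$, we have $\|A|_L\|\leq\|A\|$.
\end{cor}

\section{Tensor products in general position}\label{sec-generic}

In this section, we prove a K\"unneth inequality for two complexes, one of which has been moved by a generic linear map.

\subsection{Local acyclicity}
Let $A$ be a complex on a smooth variety $X$. As in~\cite[\S2]{SFFK}, we choose an integral structure on $A$ and let $\SS(A)\subset T^*X$ be the singular support of its reduction; we include the zero section in it. Local acyclicity for the reduction implies local acyclicity for $A$. We use three results.

\begin{enumerate}
\item[(a)] (Beilinson~\cite[Th.\,1.3]{Bei16}.) The closed conical set $\SS(A)$ has dimension $\dim X$. Let $p\colon W\to X$ and $f\colon W\to Y$ be morphisms of smooth varieties and $w$ a closed point of $W$. If the equation $p^*\xi=f^*\tau$ has no non-zero solution $(\xi,\tau)$ in $\SS(A)_{p(w)}\times T^*_{f(w)}Y$, then $f$ is universally locally acyclic for $p^*A$ near $w$.
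\item[(b)] (Saito~\cite[Th.\,2.2]{Sai}.) We have $\SS(A\boxtimes B)\subset\SS(A)\times\SS(B)$.
\item[(c)] If $f\colon W\to Y$ is universally locally acyclic for $K$, and $t$ is a function on $Y$, then the nearby cycles at $t=0$ satisfy $\Psi_{t\circ f}(K)\simeq K\otimes f^*\Psi_t(\Ql)$. Indeed, the functor $K\otimes f^*(-)$ commutes with direct images by quasi-finite morphisms to $Y$ (Illusie~\cite[Th.\,finitude, App., 2.10]{SGA4h}), and nearby cycles are a colimit of restrictions of such direct images.
\end{enumerate}

\subsection{The K\"unneth inequality}
Let $o=(1:0:\dots:0)$, let $H=\{x_0=0\}$, and let $\pi\colon\Pp^n-o\to H$ be the projection. We let $\GL_n$ act on $\Pp^n$ through the last $n$ coordinates.

\begin{defi}
An object of $\Der(\Pp^n_k)$ is \emph{in general position} if it has the form $g^*A_0$, where $A_0$ is defined over an algebraically closed subfield $k_0$ of $k$ and $g\in\GL_{n+1}(k)$ is generic over $k_0$.
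\end{defi}

\begin{prop}\label{pr-kunneth}
Let $A$ and $B$ be objects of $\Der(\Pp^n_k)$. Suppose that either
\begin{enumerate}
\item[(i)] $h$ is a point of $\GL_{n+1}$ which is generic over $k$, or
\item[(ii)] each of $A$ and $B$ is in general position, and $h$ is a point of $\GL_n$ which is generic over $k$.
\end{enumerate}
Then
\[
b(\Pp^n,A\otimes h^*B)\leq\sum_{r+s=n}\alpha_r^c(A)\alpha_s(B),\qquad
\chi(\Pp^n,A\otimes h^*B)=\sum_{r+s=n}\eps_r(A)\eps_s(B).
\]
\end{prop}

No independence is required in (ii) between the translations that put $A$ and $B$ in general position. This will matter in Section~\ref{sec-six}.

\begin{proof}
Case (i) follows from case (ii), applied to translates of $A$ and $B$ by independent generic matrices. The case $n=0$ is clear. We therefore assume that $n\geq1$ and that case (i) is known on $\Pp^{n-1}$, and we prove case (ii). Set $B'=h^*B$.

\smallskip
\textbf{Step 1: transversality.} Identify the projectivized cotangent bundle of $\Pp^n$ with the variety $I$ of pairs $(x,M)$, where $M$ is a hyperplane through the point $x$. It is homogeneous of dimension $2n-1$. By (a), the projectivized singular supports $S_A$ and $S_B$ have dimension at most $n-1$. Since $A$ and $B$ are in general position, the dimension count for general translates~\cite{Kle} gives the following.
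\begin{itemize}
\item The complex $A$ is lisse near $o$, and $S_A$ contains no pair $(o,M)$.
\item The set $S_B$ contains no pair $(x,H)$. The same then holds for $S_{B'}$.
\item The sets $Z_A=\{(x,M)\in S_A\mid o\in M\}$ and $Z_B=\{(x,M)\in S_B\mid x\in H\}$ have dimension at most $n-2$.
\end{itemize}
The formula $(x,M)\mapsto(\pi(x),M\cap H)$ maps $Z_A$ and $Z_B$ to the analogue of $I$ for $H$, which is homogeneous under $\GL_n$ and has dimension $2n-3$. As $2(n-2)<2n-3$ and $h$ is generic, the images of $Z_A$ and $h^{-1}Z_B$ are disjoint. (For $n=1$, both sets are empty.) Consequently, for $x\neq o$, the equation
\begin{equation}\label{e-transv}
\xi+\pi^*(\eta|_H)=0,\qquad(\xi,\eta)\in\SS(A)_x\times\SS(B')_{\pi(x)},
\end{equation}
has only the zero solution. Indeed, a non-zero solution has $\eta\neq0$, hence $\eta|_H\neq0$ by the second point, and it would give a common point of the two images.

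\smallskip
\textbf{Step 2: degeneration.} Let $X$ be the blow-up of $\Pp^n\times\Aa^1$ at $(o,0)$, with projections $p\colon X\to\Pp^n$ and $t\colon X\to\Aa^1$. The formula
\[
q=(tx_0:x_1:\dots:x_n)
\]
defines a morphism $q\colon X\to\Pp^n$. Set $K=p^*A\otimes q^*B'$. The fiber $X_0=t^{-1}(0)$ is the union of the strict transform $X_1$ of $\Pp^n\times\{0\}$ and of the exceptional divisor $X_2$. The map $q$ identifies $X_2$ with $\Pp^n$ and $X_1\cap X_2$ with $H$. The map $p$ identifies $X_1-X_2$ with $\Pp^n-o$, and there $q=\pi$.

On the geometric generic fiber of $t$, the complex $K$ is $A\otimes(t^{-1}h)^*B$, and $t^{-1}h$ is again generic in $\GL_n$. By proper base change, $\RG(X_0,\Psi_tK)$ has the same Betti numbers as $\RG(\Pp^n,A\otimes B')$. We now compute $\Psi_tK$.

Along $X_1-X_2$, the function $t$ is smooth. By \eqref{e-transv}, the criterion (a) applies to the morphisms $(p,q)$ and $t$ and to the complex $A\boxtimes B'$, in view of (b). Thus $\Psi_tK=K$ on $X_1-X_2$.

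Near $X_2$, the complex $p^*A$ is lisse, so it factors out of the nearby cycles. Near $X_2-X_1$, the map $(q,t)$ is an open immersion in $\Pp^n\times\Aa^1$, so that $\Psi_tK=K$ on $X_2-X_1$ as well.

Near a point of $X_1\cap X_2$, write $q=(y_0:\dots:y_n)$, normalized by $y_a=1$ for a suitable $a\geq1$, and normalize $x_0=1$. Then $(t,x_1,\dots,x_n)=\lambda(y_0,\dots,y_n)$, where $\lambda$ and the $y_d$ with $d\neq a$ are coordinates on $X$. In particular, $t=\lambda y_0$ and $X_2=\{\lambda=0\}$. By (a) and the second point of Step~1, the function $y_0$ is universally locally acyclic for $B'$ near $H$. Hence so is the map $(\lambda,y_0)$ to $\Aa^2$ for $q^*B'$, and we may apply (c). For the function $\lambda y_0$ on $\Aa^2$, the restriction of $\Psi(\Ql)$ to the branch $\lambda=0$ is the direct image of $\Ql$ from the complement of the origin. (The Milnor fiber at the origin has the cohomology of $\Gm$, with $\rmH^1$ generated by the Kummer class of $y_0$.) Let $w$ be the inclusion of $\Pp^n-H$ in $X_2=\Pp^n$. Using Lemma~\ref{lem-generic}\,(3), we conclude that the adjunction map
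\[
(\Psi_tK)|_{X_2}\longrightarrow w_*w^*\bigl((\Psi_tK)|_{X_2}\bigr)=A_o\otimes w_*w^*B'
\]
is an isomorphism.

Excision for $X_2\subset X_0$ and the projection formula for $\pi$ now give a distinguished triangle
\begin{equation}\label{e-triangle}
\RG\bigl(H,\pi_!A\otimes h^*(B|_H)\bigr)\longrightarrow\RG(X_0,\Psi_tK)\longrightarrow A_o\otimes\RG(\Pp^n-H,B').
\end{equation}

\smallskip
\textbf{Step 3: induction.} Since $A$ and $B$ are in general position, the third term of \eqref{e-triangle} has total dimension $\alpha_0^c(A)\alpha_n(B)$, and $\alpha_s(B|_H)=\alpha_s(B)$ for $s<n$. Write $A=g^*A_0$ as in the definition, and let $C\subset H$ be a cell of dimension $r$ which is generic over $k$. Then $\pi^{-1}(C)$ is a cell of dimension $r+1$ in $\Pp^n$, and $g$ is generic over $k_0(C)$. Hence $g\pi^{-1}(C)$ is a generic cell over $k_0$, so that $\alpha^c_r(\pi_!A)=\alpha^c_{r+1}(A)$. The same statements hold for Euler characteristics. Applying case (i) on $H$ to the first term of \eqref{e-triangle} completes the proof.
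\end{proof}

\section{Complexity of a tensor product}\label{sec-tensor}

In this section, we prove the estimates of Theorem~\ref{th-main}. We first deduce from Proposition~\ref{pr-kunneth} an inequality involving only the numbers $\alpha_r$.

\begin{lem}\label{lem-top}
For $A$ and $B$ in $\Der(\Pp^m)$ and a generic $g$ in $\GL_{m+1}$, we have
\[
\alpha_m(A\otimes g^*B)\leq\sum_{r+s=m}\bigl(\alpha_r(A)+\alpha_{r-1}(A)\bigr)\alpha_s(B).
\]
\end{lem}

\begin{proof}
The case $m=0$ is clear. Otherwise, let $j$ be the inclusion of the complement of a generic hyperplane, independent of $g$, and set $A'=j_*j^*A$. Lemma~\ref{lem-generic}\,(3), applied to $A$ and to $A\otimes g^*B$, gives $\alpha_m(A\otimes g^*B)=b(\Pp^m,A'\otimes g^*B)$. Lemma~\ref{lem-generic}\,(2) gives $\beta_r(A')=\alpha_r(A)$, and hence $\alpha_r^c(A')\leq\alpha_r(A)+\alpha_{r-1}(A)$ by \eqref{e-ab}. We conclude by Proposition~\ref{pr-kunneth}\,(i).
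\end{proof}

Let $A$ be an object of $\Der(\Pp^n)$ and $\varphi\colon k^{m+1}\to k^{n+1}$ a linear map. We denote by $A_\varphi$ the complex on $\Pp^m$ obtained by pulling back $A$ to the complement of $\Pp(\ker\varphi)$ and extending by zero.

\begin{lem}\label{lem-cone}
If $\varphi$ is generic, then $\alpha_r(A_\varphi)=\alpha_r(A)$ for $0\leq r\leq m$. In particular, $\alpha_r(A_\varphi)=0$ for $r>n$.
\end{lem}

\begin{proof}
Let $\widetilde A$ be the extension by zero to $\Aa^{n+1}$ of the pullback of $A$ to $\Aa^{n+1}-0$. The restriction of $A_\varphi$ to a generic cell of dimension $r$ is $a^*\widetilde A$, for a generic affine map $a\colon\Aa^r\to\Aa^{n+1}$. If $r\leq n$, then $a$ parametrizes a generic cell of $\Pp^n$, and the result follows.

If $r>n$, then $a$ is surjective, so that $\RG(\Aa^r,a^*\widetilde A)=\RG(\Aa^{n+1},\widetilde A)$. We compute this on the blow-up of the origin, which is a line bundle over $\Pp^n$. The direct image to $\Pp^n$ is locally the tensor product of $A$ with the relative cohomology $\RG(\Aa^1,\{0\};\Ql)$, which vanishes.
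\end{proof}

\begin{proof}[Proof of the estimates in Theorem~\ref{th-main}]
Let $p_1$ and $p_2$ be the two projections from $k^{n+1}\oplus k^{n+1}$ to $k^{n+1}$, and consider the join $J=A_{p_1}\otimes B_{p_2}$ on $\Pp^{2n+1}$. Its restriction to the diagonal linear subspace is $A\otimes B$. By Corollary~\ref{cor-restr}, we have $\|A\otimes B\|\leq\|J\|$.

A generic linear subspace of dimension $m$ of $\Pp^{2n+1}$ is parametrized by a pair $(\varphi_1,\varphi_2)$ of independent generic linear maps $k^{m+1}\to k^{n+1}$. If $g\in\GL_{m+1}$ is generic over $k(\varphi_1,\varphi_2)$, then $(\varphi_1,\varphi_2g)$ is another such pair. Hence Lemmas~\ref{lem-top} and~\ref{lem-cone} give
\[
\alpha_m(J)=\alpha_m(A_{\varphi_1}\otimes g^*B_{\varphi_2})\leq\sum_{r+s=m}\bigl(\alpha_r(A)+\alpha_{r-1}(A)\bigr)\alpha_s(B).
\]
Summing over $m$, we get $\|J\|\leq2\|A\|\,\|B\|$. The estimate for the complexity follows from~\eqref{e-compare}.
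\end{proof}

\section{The six operations}\label{sec-six}

In this section, we prove Theorems~\ref{th-six} and~\ref{th-bezout}, and give better constants on affine space.

\subsection{Complexes on affine space}
The invariants of a complex on $\Aa^n$ are, by definition, those of its extension by zero along $j\colon\Aa^n\to\Pp^n$. We write $L_r^\circ=L_r\cap\Aa^n$.

\begin{lem}\label{lem-affine}
Let $A$ be an object of $\Der(\Aa^n)$.
\begin{enumerate}
\item If $A$ is perverse, then $\alpha_r(A)=(-1)^{n-r}\eps_r(A)$.
\item In general, $\alpha_r(A)=\sum_d\alpha_r({}^{\mathfrak p}\mathcal H^d(A))$.
\item We have $\|\dual A\|=\|A\|$.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose that $A$ is perverse. We claim that $\rmH^d(C_r,j_!A)=0$ for $d\neq r-n$. By Lemma~\ref{lem-generic}\,(1), it suffices to treat $r=n$. For $d>0$, this is Artin's vanishing theorem~\cite[\S4.1]{BBD}, because $j_!A$ is perverse and $C_n$ is affine. For $d<0$, we use the exact sequence
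\[
\rmH^d_c(\Aa^n,A)\longrightarrow\rmH^d(C_n,j_!A)\longrightarrow\rmH^{d}_c(L_{n-1}^\circ,A[-1])
\]
given by \eqref{e-gysin}, whose outer terms vanish by the dual form of the same theorem.

The claim gives (1). It also shows that the spectral sequence of the perverse filtration degenerates, which gives (2). For (3), we may then assume that $A$ is perverse. We have $\eps_r(A)=\chi_c(L_r^\circ,A)-\chi_c(L_{r-1}^\circ,A)$, and
\[
\chi_c(L_r^\circ,\dual A)=\chi(L_r^\circ,A)=\chi_c(L_r^\circ,A)
\]
by Lemma~\ref{lem-generic}\,(1) and Laumon's theorem that $\chi=\chi_c$~\cite{Lau81}. We conclude by (1).
\end{proof}

\subsection{The B\'ezout inequality}
Let $U\simeq\Aa^n$ be the complement of a generic hyperplane of $\Pp^n$. For $A$ in $\Der(\Pp^n)$, we write $A_U=A|_U$ and $\delta_r(A)=\alpha_r(A_U)$, so that $\delta(A)=\|A_U\|$. By Lemma~\ref{lem-affine}, the degree is invariant under duality and is the sum of the degrees of the perverse cohomology sheaves.

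Note that $\beta_r(A_U)=\alpha_r^c(A)$, so that $\alpha_r^c(A)\leq\delta(A)$ by \eqref{e-compare}. If the support of $A$ has dimension at most $d$, then it meets at most $d+1$ of the cells $C_r$. Hence \eqref{e-ab} gives
\begin{equation}\label{e-degree}
c(A)\leq(d+1)\delta(A),\qquad\delta(A)\leq2\sum_r\alpha_r^c(A)\leq(4n+2)c(A).
\end{equation}

\begin{prop}\label{pr-bezout}
All objects $A$ and $B$ of $\Der(\Pp^n)$ satisfy $\delta(A\otimes B)\leq\delta(A)\delta(B)$.
\end{prop}

\begin{proof}
The left-hand side is subadditive in $A$ and in $B$, so we may assume that both are perverse. The diagonal is an affine subspace of $U\times U\simeq\Aa^{2n}$. Corollary~\ref{cor-restr} therefore gives
\[
\delta(A\otimes B)=\|A_U\otimes B_U\|\leq\|A_U\boxtimes B_U\|,
\]
and it remains to compute the norm of the perverse sheaf $A_U\boxtimes B_U$.

Let $\sigma_e$ be its Euler characteristic with compact support on a generic affine subspace of codimension $e$. Set $a_r=\eps_{n-r}(A)$ and $a'_s=\eps_{n-s}(B)$. We claim that, for $0\leq e\leq 2n+1$,
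\begin{equation}\label{e-sigma}
\sigma_e=\sum_{r+s=e}a_ra'_s-\sum_{r+s=e-1}a_{r+1}a'_{s+1},
\end{equation}
where $r$ and $s$ run over non-negative integers. This is clear for $e=0$ and $e=2n+1$.

In the other cases, let $l_0$ be an equation of $\Pp^n-U$. Choose further independent generic linear forms, and define rational maps
\[
\varphi=(l_0:l_1:\dots:l_e),\qquad\varphi'=(l_0:l'_1:\dots:l'_e)
\]
from $\Pp^n$ to $\Pp^e$. Let $A'=\varphi_!A$ and $B'=\varphi'_!B$, the direct images being taken from the domains of definition. The inverse image of $\Aa^e=\Pp^e-H$ by either map is $U$, and the equation $\varphi(x)=\varphi'(y)$ defines a generic affine subspace of codimension $e$ of $U\times U$. The same is true after replacing $\varphi'$ by $h^{-1}\varphi'$, for a generic $h\in\GL_e$. Thus
\[
\sigma_e=\chi(\Pp^e,A'\otimes h^*B')-\chi(H,A'|_H\otimes h^*(B'|_H)).
\]

The matrix of $\varphi$ is generic over $k$. If $g\in\GL_{e+1}$ is generic over $k(\varphi)$, then $g$ is also generic over $k(g\varphi)$, and $A'=g^*(g\varphi)_!A$. So $A'$ is in general position, and likewise $B'$. The inverse image by $\varphi$ of a generic cell of codimension $r$ is a generic cell of codimension $r$ (empty if $r>n$), which gives $\eps_{e-r}(A')=a_r$ and $\eps_{e-s}(B')=a'_s$. We now obtain \eqref{e-sigma} by applying case (ii) of Proposition~\ref{pr-kunneth} on $\Pp^e$ and case (i) on $H$.

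Expanding the product below, we deduce from \eqref{e-sigma} that
\[
\eps_{2n-e}(A_U\boxtimes B_U)=\sigma_e-\sigma_{e+1}=\sum_{r+s=e}(a_r-a_{r+1})(a'_s-a'_{s+1}).
\]
By Lemma~\ref{lem-affine}\,(1), we have $a_r-a_{r+1}=\eps_{n-r}(A_U)=(-1)^r\delta_{n-r}(A)$, and similarly for $B$. The same lemma then gives
\[
\alpha_{2n-e}(A_U\boxtimes B_U)=\sum_{r+s=e}\delta_{n-r}(A)\delta_{n-s}(B).
\]
The sum over $e$ is $\delta(A)\delta(B)$.
\end{proof}

\subsection{Quasi-projective varieties}
Let $w_r$ be the inclusion of the cell $C_r$ of a generic flag independent of $U$. Let $T_r$ be the tensor product of $w_{r*}\Ql$ with the extension by zero of the constant sheaf on $U$. Up to a shift, these are generic translates of the standard test sheaves of~\cite[\S4]{SFFK}. Lemma~\ref{lem-generic}\,(3), applied on $L_r$, gives
\begin{equation}\label{e-test}
\delta_r(A)=b(\Pp^n,A\otimes T_r).
\end{equation}

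\begin{defi}\label{def-f}
Let $f\colon X\to Y$ be as in Theorem~\ref{th-six}, and let $\Gamma$ be the extension by zero to $\Pp^n\times\Pp^m$ of the constant sheaf on its graph. Let $(T'_s)$ be the analogue of $(T_r)$ on $\Pp^m$, chosen independently. We set
\[
\delta(f)=\sum_{r,s}b\bigl(\Pp^n\times\Pp^m,\Gamma\otimes(T_r\boxtimes T'_s)\bigr).
\]
\end{defi}

\begin{proof}[Proof of Theorems~\ref{th-six} and~\ref{th-bezout}]
Since $u_!$ commutes with tensor products, \eqref{e-tens} and its analogue for $\delta$ follow from Theorem~\ref{th-main} and Proposition~\ref{pr-bezout}.

The variety $X$ is open in its closure. For any complex $K$ on $\Pp^n$ supported on this closure, we therefore have
\[
u_!\dual(u^*K)\simeq u_!\Ql\otimes\dual K.
\]
Taking for $K$ the complexes $u_!A$, $u_!A\otimes\dual u_!B$ and $\dual u_!A\otimes\dual u_!B$, we obtain on the left the extensions by zero of $\dual A$, $\rhom(A,B)$ and $A\otimes_!B$. As $c$ and $\delta$ are invariant under duality on $\Pp^n$, this gives \eqref{e-dual}, \eqref{e-hom} and their analogues.

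Let $p_1$ and $p_2$ be the projections of $\Pp^n\times\Pp^m$. Then $v_!f_!A\simeq p_{2*}(\Gamma\otimes p_1^*u_!A)$. For a complex $T$ on $\Pp^m$, set $\Gamma_T=p_{1*}(\Gamma\otimes p_2^*T)$. The projection formula gives
\begin{equation}\label{e-kernel}
b(\Pp^m,v_!f_!A\otimes T)=b(\Pp^n,u_!A\otimes\Gamma_T).
\end{equation}
If $T$ is the constant sheaf on a generic linear subspace, then $c(\Gamma_T)\leq c(f)$ by definition. Theorem~\ref{th-main} thus yields
\begin{equation}\label{e-push3}
c_v(f_!A)\leq2(2n+1)\,c(f)\,\|u_!A\|,
\end{equation}
and \eqref{e-push} follows. For the degree, we take $T=T'_s$. By \eqref{e-degree} and Proposition~\ref{pr-bezout}, the right-hand side of \eqref{e-kernel} is at most $(\dim X+1)\delta_u(A)\delta(\Gamma_T)$. By \eqref{e-test}, the sum of the $\delta(\Gamma_{T'_s})$ is $\delta(f)$, and summing over $s$ gives the analogue of \eqref{e-push}.

The estimates for $f^*$ are proved by exchanging the two factors, since $u_!f^*N\simeq p_{1*}(\Gamma\otimes p_2^*v_!N)$. Those for $f_*=\dual f_!\dual$ and $f^!=\dual f^*\dual$ follow by composition.
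\end{proof}

\subsection{The six operations on affine space}
In the setting of~\cite[Th.\,1.1]{SFFK}, we obtain smaller constants. The estimates \eqref{e-tens}, \eqref{e-push} and \eqref{e-pull} apply as they are, and the remaining ones are as follows.

\begin{prop}\label{pr-affine}
Let $A$ and $B$ be objects of $\Der(\Aa^n)$, let $N$ be an object of $\Der(\Aa^m)$, and let $f\colon\Aa^n\to\Aa^m$ be a morphism. For any affine subspace $L$, we have
\begin{gather*}
c(A|_L),\ c(\dual A)\leq(2n+1)c(A),\qquad c(\rhom(A,B))\leq\kappa_nc(A)c(B),\\
c(f_*A)\leq(2m+1)\kappa_nc(f)c(A),\qquad c(f^!N)\leq(2n+1)\kappa_mc(f)c(N).
\end{gather*}
Let $S$ be a strictly Henselian trait on which $\ell$ is invertible, with special point $\sigma$ and generic point $\eta$. The nearby and vanishing cycles of an object $A$ of $\Der(\Aa^n_S)$ satisfy
\[
c(\Psi A)\leq(2n+1)c(A_\eta),\qquad c(\Phi A)\leq(2n+1)c(A_\eta)+c(A_\sigma).
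\]
\end{prop}

\begin{proof}
We use \eqref{e-compare} throughout. The first line follows from Corollary~\ref{cor-restr}, Lemma~\ref{lem-affine}\,(3), and the inequality $\|\dual(A\otimes\dual B)\|\leq2\|A\|\,\|B\|$. Next,
\[
c(f_*A)\leq\|f_!\dual A\|\leq(2m+1)c(f_!\dual A),
\]
and we apply \eqref{e-push3}, with $\|\dual A\|=\|A\|$. The case of $f^!$ is symmetric.

Set $K=\Psi(j_!A)$ on $\Pp^n_\sigma$, so that $\Psi A=j^*K$. The proper case of~\cite[Th.\,6.17]{SFFK} is proved there with constant $1$; that is, $c(K)\leq c(A_\eta)$. Apply Theorem~\ref{th-flag} on $L_r$ to a flag whose largest cell is $L_r^\circ$. We get
\[
\beta_r(\Psi A)=b\bigl(L_r^\circ,\dual(K|_{L_r})\bigr)\leq\|\dual(K|_{L_r})\|\leq(2n+1)c(K).
\]
The last estimate follows from the triangle $A_\sigma\to\Psi A\to\Phi A$.
\end{proof}

\section{Examples and applications}\label{sec-ex}

\subsection{The Fourier transform}
Suppose that $k$ has characteristic $p>0$. Let $\psi$ be a non-trivial additive character of a finite subfield of $k$, and let $\ft_\psi A=p_{2!}(p_1^*A\otimes\mcL_{\psi(x\cdot y)})$.

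\begin{lem}\label{lem-fourier}
For $A$ in $\Der(\Aa^m)$ and a generic linear form $\xi$, we have
\[
b_c(\Aa^m,A\otimes\mcL_{\psi(\xi)})\leq\alpha_m(A).
\]
\end{lem}

\begin{proof}
The case $m=0$ is clear. Otherwise, write $\xi=\lambda\varphi$, where the scalar $\lambda$ and the linear form $\varphi$ are generic and independent, and set $E=\varphi_!A$. The left-hand side is $b_c(\Aa^1,E\otimes\mcL_{\psi(\lambda t)})$. Let $s$ be generic over $k(\varphi)$. By duality and Lemma~\ref{lem-generic}\,(2), the number $\alpha_m(A)$ is the total dimension of the relative cohomology
\[
\rmH^*(\Aa^m,\varphi^{-1}(s);\dual A)=\rmH^*(\Aa^1,\{s\};\dual E).
\]
The same formula in dimension one shows that $\alpha_m(A)=\alpha_1(E)$.

By Lemma~\ref{lem-affine}\,(2), it now suffices to treat a perverse sheaf $E$ on $\Aa^1$. Let $\mathcal F=\mathcal H^{-1}(E)$, and let $\rho$ be its generic rank. The cohomology with compact support of $E\otimes\mcL_{\psi(\lambda t)}$ sits in degree $0$, because $\ft_\psi E[1]$ is perverse~\cite[1.3.2.3]{Lau87}. By the Grothendieck--Ogg--Shafarevich formula, its dimension is
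\[
\chi_c(\Aa^1,E)+\swan_\infty(\mathcal F\otimes\mcL_{\psi(\lambda t)})-\swan_\infty(\mathcal F).
\]
The twist increases each slope by at most $1$. The dimension is therefore at most $\chi_c(\Aa^1,E)+\rho=\eps_1(E)=\alpha_1(E)$.
\end{proof}

\begin{proof}[Proof of the estimates in Theorem~\ref{th-affine}]
The first two are contained in Proposition~\ref{pr-affine}. A generic affine subspace of codimension $m$ has the form $\xi+W^\perp$, where $W$ is a generic vector subspace of dimension $m$ and $\xi$ is generic over $k(W)$. By orthogonality of characters, there is an isomorphism, up to a shift,
\begin{equation}\label{e-orth}
\RG_c(\xi+W^\perp,\ft_\psi A)\simeq\RG_c(W,A\otimes\mcL_{\psi(\xi)}).
\end{equation}
Lemma~\ref{lem-fourier} and Corollary~\ref{cor-restr} give
\[
\beta_{n-m}(\ft_\psi A)\leq\alpha_m(A|_W)\leq\|A|_W\|\leq\|A\|\leq(2n+1)c(A).\qedhere
\]
\end{proof}

\subsection{Optimality}
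Let $j\colon\Gm\to\Aa^1$ be the inclusion. For $d\geq1$, set $P_d=j_*\Ql\boxtimes\Ql$ on $\Aa^1\times\Aa^{d-1}$, and let $P_0=\Ql$ on a point. The restriction of $P_d$ to the hyperplane $\{0\}\times\Aa^{d-1}$ is the constant complex $\Ql\oplus\Ql[-1]$.

We have $\RG_c(\Aa^1,j_*\Ql)=0$. A generic affine subspace of positive dimension of $\Aa^d$ is an affine bundle over the first coordinate, so $P_d$ has no cohomology with compact support on it. If $P_d$ is placed in $\Pp^n$ by any linear embedding, we thus have $\beta_{n-d}(P_d)=1$ and $\beta_r(P_d)=0$ for $r\neq n-d$. In particular, $\|P_d\|=2$ for $d\geq1$ by \eqref{e-gysin}. Moreover, \emph{a non-zero direct sum of such objects with distinct values of $d$ has complexity~$1$}, whatever the embeddings.

\begin{example}[Tensor product]
Let $n\geq3$, and let $(x_0:x_1:x_2:x_3:z_1:\dots:z_{n-3})$ be coordinates on $\Pp^n$. For $0\leq a\leq n-3$, we define two copies of $P_{a+2}$:
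\begin{itemize}
\item $A_a$ lives on $\{x_0\neq0,\ x_2=0,\ z_r=0\text{ for }r>a\}$, with first coordinate $x_1/x_0$;
\item $B_a$ lives on $\{x_3\neq0,\ x_1=0,\ z_r=0\text{ for }r>a\}$, with first coordinate $x_2/x_3$.
\end{itemize}
Then $A_a\otimes B_{a'}$ is the extension by zero of a constant complex of total rank $4$ on
\[
\{x_0x_3\neq0,\ x_1=x_2=0,\ z_r=0\text{ for }r>\min(a,a')\}\simeq\Gm\times\Aa^{\min(a,a')}.
\]
Its sum of Betti numbers is $8$. The objects $A=\bigoplus A_a$ and $B=\bigoplus B_a$ have complexity $1$ and norm $2(n-2)$, and $b(\Pp^n,A\otimes B)=8(n-2)^2$. This completes the proof of Theorem~\ref{th-main}.
\end{example}

\begin{example}[Affine space]
Place $P_d$ on $\Aa^d\times\{0\}\subset\Aa^n$, and set $A=\bigoplus_{d=0}^nP_d$. Then $c(A)=1$. Both $\RG(\Aa^n,A)$ and the stalk of $A$ at the origin have total dimension $2n+1$. Hence $\dual A$ and $A|_{\{0\}}$ have complexity at least $2n+1$. So does $\ft_\psi A$, by \eqref{e-orth} with $W=0$. This completes the proof of Theorem~\ref{th-affine}.
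\end{example}

\begin{example}[Pullback]\label{ex-pull}
Let $m\geq4$, and let $(w,x,y,z,t_1,\dots,t_{m-4})$ be coordinates on $\Aa^m$. Choose an integer $d\geq1$ invertible in $k$ and distinct scalars $z_0,\dots,z_{m-4}$. Let $f\colon X\to\Aa^m$ be the inclusion of the disjoint union of the varieties
\[
X_a=\{w=0,\ y=x^d,\ z=z_a,\ t_r=0\text{ for }r>a\},\qquad0\leq a\leq m-4,
\]
with the induced embedding $u$. A generic section of $X_a$ of codimension $e$ is an affine space if $e\leq a$, consists of $d$ points if $e=a+1$, and is empty otherwise. Hence $c(f)=c(u)\leq d+m$.

For $0\leq a'\leq m-4$, let $N_{a'}$ be a copy of $P_{a'+3}$ on $\{y=1,\ t_r=0\text{ for }r>a'\}$, with first coordinate $w$. The direct sum $N$ of these objects has complexity $1$. Since $b_c(X_a,N_{a'})=2d$, we have $c_u(f^*N)\geq2d(m-3)^2$. Letting $d$ grow, we see that $\kappa_m$ cannot be replaced in \eqref{e-pull} by a constant smaller than $2(m-3)^2$.
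\end{example}

\begin{example}[Degree]
The constant $1$ in Theorem~\ref{th-bezout} is attained when $X$ is a point. If $f$ maps $X=\Pp^n$ to a point, then $\delta(f)=\delta(\Ql)=1$ and $\delta(f_*\Ql)=n+1$. The constant $\dim X+1$ for direct images is therefore also optimal.
\end{example}

\begin{thebibliography}{99}

\bibitem{Alu} P. Aluffi, \emph{Euler characteristics of general linear sections and polynomial Chern classes}, arXiv:1207.6638.

\bibitem{Bei87} A. Beilinson, \emph{On the derived category of perverse sheaves}, in: $K$-theory, arithmetic and geometry, Lecture Notes in Math. 1289, Springer, 1987, 27--41.

\bibitem{Bei16} A. Beilinson, \emph{Constructible sheaves are holonomic}, Selecta Math. 22 (2016), 1797--1819.

\bibitem{BBD} A. Beilinson, J. Bernstein, P. Deligne and O. Gabber, \emph{Faisceaux pervers}, Ast\'erisque 100, second edition, 2018.

\bibitem{SGA4h} P. Deligne, \emph{Cohomologie \'etale (SGA $4\frac12$)}, Lecture Notes in Math. 569, Springer, 1977.

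\bibitem{Ful} W. Fulton, \emph{Intersection theory}, second edition, Springer, 1998.

\bibitem{HT} H. Hu and J.-B. Teyssier, \emph{Estimates for Betti numbers and relative Hermite--Minkowski theorem for perverse sheaves}, arXiv:2502.11060.

\bibitem{Kle} S. Kleiman, \emph{The transversality of a general translate}, Compositio Math. 28 (1974), 287--297.

\bibitem{Lau81} G. Laumon, \emph{Comparaison de caract\'eristiques d'Euler--Poincar\'e en cohomologie $\ell$-adique}, C. R. Acad. Sci. Paris 292 (1981), 209--212.

\bibitem{Lau87} G. Laumon, \emph{Transformation de Fourier, constantes d'\'equations fonctionnelles et conjecture de Weil}, Publ. Math. IH\'ES 65 (1987), 131--210.

\bibitem{Mas} D. Massey, \emph{Numerical invariants of perverse sheaves}, Duke Math. J. 73 (1994), 307--369.

\bibitem{MRWW} L. Maxim, J. I. Rodriguez, B. Wang and L. Wu, \emph{Linear optimization on varieties and Chern--Mather classes}, arXiv:2208.09073.

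\bibitem{PZZ} X. Pan, D. Zhang and X. Zhang, \emph{Asymptotic Betti bounds for hypersurfaces in a singular variety}, arXiv:2601.20179.

\bibitem{Sai} T. Saito, \emph{Characteristic cycle of the external product of constructible sheaves}, Manuscripta Math. 154 (2017), 1--12.

\bibitem{Saw} W. Sawin, \emph{Bounds for the stalks of perverse sheaves in characteristic $p$ and a conjecture of Shende and Tsimerman}, with an appendix by J. Tsimerman, arXiv:1907.04850.

\bibitem{SFFK} W. Sawin, \emph{Quantitative sheaf theory}, mis en forme par A. Forey, J. Fres\'an et E. Kowalski, J. Amer. Math. Soc. 36 (2023), 653--726; arXiv:2101.00635.

\bibitem{ST} J. Sch\"urmann and M. Tib\u{a}r, \emph{Index formula for MacPherson cycles of affine algebraic varieties}, arXiv:math/0603338.

\bibitem{WZ} D. Wan and D. Zhang, \emph{Betti number bounds for varieties and exponential sums}, arXiv:2501.12623.

\end{thebibliography}

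\end{document}
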